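\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{srmk}[sthm]{Remark}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\newcommand{\mbn}{\mathbb{N}}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mbm}{\mathbf{m}}
\newcommand{\mba}{\mathbf{a}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}
\title{A short proof of the classification of Cohen-Macaulay pinched Veronese rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deleting one monomial from the generators of a Veronese ring gives a pinched Veronese ring. We give a short proof of the theorem of Maddox and Pandey on the Cohen-Macaulay, Gorenstein, and complete intersection properties of these rings. Unless the deleted monomial is a pure power, a single exchange of variables shows that, over a polynomial subring, the ring is the direct sum of a free module and an ideal generated by variables. The pure power case is a short induction. The proof uses no local cohomology, simplicial homology, or normalization, and it avoids Hochster's theorem. The same description of the monomials gives the $F$-singularities of these rings.
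\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, integers $n,d\ge 2$, and a vector $\mbm=(m_1,\ldots,m_n)\in\mbn^n$ whose entries sum to $d$. The \textbf{pinched Veronese ring} $\mcp_{n,d,\mbm}$ is the subalgebra of $k[x_1,\ldots,x_n]$ generated by all monomials of degree $d$ except $x_1^{m_1}\cdots x_n^{m_n}$. Its behavior depends on the largest entry $\max(\mbm)$ of $\mbm$. For example, Macaulay's ring $k[x^4,x^3y,xy^3,y^4]$ has depth one, whereas $k[x^4,x^2y^2,xy^3,y^4]$ is Gorenstein.

In Section 2, we find the monomials of $\mcp_{n,d,\mbm}$. When $\max(\mbm)<d$, the answer says that, as a module over $k[x_1^d,\ldots,x_n^d]$,
\[
\mcp_{n,d,\mbm}\simeq(\text{a free module})\oplus(x_i^d \mid m_i\neq d-1).
\]
The ring is therefore Cohen-Macaulay exactly when this ideal has at most one generator. In Section 3, we combine this with an induction for $\max(\mbm)=d$ to prove the main theorem of Maddox and Pandey \cite[Theorem~A]{MP}.

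\begin{theorem}\label{thmA}
The ring $\mcp_{n,d,\mbm}$ is Cohen-Macaulay in the following cases and in no others:
\begin{enumerate}
\item $\max(\mbm)=d$;
\item $n=2$ and $\max(\mbm)=d-1$;
\item $n=3$, $d=2$, and $\max(\mbm)=1$.
\end{enumerate}
In case (2) it is Gorenstein, and its $a$-invariant is zero if $d\ge3$. In case (3) it is a complete intersection.
\end{theorem}

The condition $d\ge 3$ on the $a$-invariant is not stated in \cite{MP}, but it is necessary: $\mcp_{2,2,(1,1)}=k[x^2,y^2]$ is a polynomial ring and has negative $a$-invariant.

The classification problem goes back to Gr\"obner \cite{Gr}. According to the introduction of \cite{Tr}, which treats two deleted monomials, Schenzel \cite{Sch} settled the Cohen-Macaulay question for one. We have not been able to consult the proofs in those two papers, so our comparison is with the later ones. Greco and Martino \cite{GM} used the homology of squarefree divisor complexes, and missed case (3). Maddox and Pandey compute the normalization, find the missing monomials by separate case analyses for $\max(\mbm)<d-1$, for $\max(\mbm)=d-1>1$, and for $d=2$, and then apply local cohomology. Both papers obtain case (1) from Hochster's theorem on normal semigroup rings \cite{Ho}. Colarte-G\'omez, Mir\'o-Roig, and Nicklasson \cite[Proposition~3.5, Remark~3.6]{CMN} give a shorter route to the failure of the Cohen-Macaulay property, using the criterion of \cite{GSW}. It needs every monomial of degree $2d$ to lie in the ring, so it applies only when $\max(\mbm)<d-1$.

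We make two simplifications. The first concerns exchanging a variable between two monomials, a move used in both \cite{MP} and \cite{CMN}. Instead of choosing a suitable exchange in each case, we observe that \emph{at most one exchange can be unsuitable}. This replaces the case analyses and the induction of \cite[Lemmas~2.17 and~2.18]{MP} by one paragraph. The second is to replace the normality argument and Hochster's theorem by reduction modulo one monomial. The other ingredients are known. Splitting a simplicial semigroup ring into monomial ideals is the method of Hoa and St\"uckrad \cite{HS} (see also \cite[Proposition~3.1]{BEN}). The socle element in case (2) appears in \cite{GM,MP}, and the two equations in case (3) appear in \cite{MP}.

In Section 4, which is not needed for Theorem~\ref{thmA}, we also recover \cite[Theorem~B]{MP}.

\begin{theorem}\label{thmB}
Suppose that $k$ has characteristic $p>0$, and write $P=\mcp_{n,d,\mbm}$.
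\begin{enumerate}
\item If $\max(\mbm)=d$, then $P$ is $F$-regular, and hence $F$-nilpotent and $F$-injective.
\item If $\max(\mbm)<d$, and $d>2$ or $p=2$, then $P$ is $F$-nilpotent.
\item If $\max(\mbm)=1$, $d=2$, and $p>2$, then $P$ is $F$-pure and $F$-injective.
\end{enumerate}
\end{theorem}

The $F$-purity in (3) is proved in \cite{MP} for $n=3$ and is posed there as Question~2 for larger $n$. We obtain it from the usual monomial splitting of Frobenius; see \cite{BLR} for the general theory in semigroup rings. The descent of $F$-nilpotence used for (2) is the idea of \cite[Lemma~2.14]{MP}, developed further in \cite{DMP}. We include a direct proof.

\section{Preliminaries}

Let $S=k[x_1,\ldots,x_n]$ with its standard grading. For $\mba\in\mbn^n$, write $x^{\mba}=x_1^{a_1}\cdots x_n^{a_n}$ and $|\mba|=a_1+\cdots+a_n$. The Veronese ring $V\subset S$ is spanned by the monomials of degree divisible by $d$. We put
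\[
P=\mcp_{n,d,\mbm},\qquad w=x^{\mbm},\qquad A=k[x_1^d,\ldots,x_n^d],\qquad E=\{i\mid m_i=d-1\}.
\]
Two entries of $\mbm$ can equal $d-1$ only if $2(d-1)\le d$. Hence, when $\max(\mbm)<d$,
\begin{equation}\label{eq:E}
|E|=\begin{cases}
0 & \text{if } \max(\mbm)<d-1,\\
1 & \text{if } \max(\mbm)=d-1 \text{ and } d>2,\\
2 & \text{if } d=2.
\end{cases}
\end{equation}

\subsection{Background on graded rings}

Depth is always taken at the homogeneous maximal ideal. We use the following textbook facts about finitely generated positively graded $k$-algebras and their finitely generated graded modules; see \cite[Chapters~1--4]{BH}.
\begin{itemize}
\item In a short exact sequence, the depth of the middle term is at least the smaller of the other two depths. Factoring out a homogeneous nonzerodivisor of positive degree lowers depth by one.
\item An algebra that is finite over a graded polynomial subring is Cohen-Macaulay if and only if it is free over that subring. A graded direct summand of a free module is free.
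\item A Cohen-Macaulay algebra is Gorenstein if and only if its quotient by a homogeneous system of parameters has a one-dimensional socle. The $a$-invariant of a Cohen-Macaulay algebra is the degree of its Hilbert series as a rational function.
\end{itemize}

\subsection{The monomials of a pinched Veronese ring}

\begin{slem}\label{lem:exchange}
Suppose $\max(\mbm)<d$. The monomials in $V\setminus P$ are exactly those of the form $w\prod_{i\in E}x_i^{dc_i}$ with all $c_i\ge 0$.
\end{slem}

\begin{proof}
Write a monomial of $V\setminus P$ as a product of monomials of degree $d$, with as few factors equal to $w$ as possible. Some factor is $w$; let $u$ be any one of the remaining factors. For each pair $(i,j)$ with $i\ne j$, $x_i\mid u$, and $x_j\mid w$, we have the exchange
\[
uw=\Big(u\,\frac{x_j}{x_i}\Big)\Big(w\,\frac{x_i}{x_j}\Big).
\]
The second factor on the right is not $w$, so by minimality the first one is. Thus $w/u=x_j/x_i$. This equation determines $(i,j)$, so there is at most one such pair. But $w$ involves at least two variables, so every variable $x_i$ dividing $u$ gives such a pair. Hence $u=x_i^d$ for some $i$, and $w=x_i^{d-1}x_j$. So $i\in E$, as required.

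Conversely, let $v$ have the stated form. If $E$ is empty, then $v=w\notin P$. Otherwise we may assume $w=x_1^{d-1}x_2$. Then $v=x_1^ax_2^b$, where $b=1$ if $d>2$, and $b$ is odd if $d=2$. The only monomials of degree $d$ other than $w$ that can divide $v$ are $x_1^d$ and $x_2^d$. Since $d\nmid b$, we get $v\notin P$.
\end{proof}

\begin{slem}\label{lem:vertex}
Suppose $w=x_1^d$. A monomial $x^{\mba}$ of degree $td$ lies in $P$ if and only if $a_2+\cdots+a_n\ge t$.
\end{slem}

\begin{proof}
The monomial lies in $P$ exactly when its $td$ variables, counted with multiplicity, can be divided into $t$ groups of size $d$, each containing a variable other than $x_1$. This is possible exactly when there are at least $t$ such variables.
\end{proof}

\section{Cohen-Macaulay and Gorenstein pinched Veronese rings}

The three theorems of this section together prove Theorem~\ref{thmA}. We begin with the rings that contain $A$. Let $B$ be the finite set of monomials of $V$ whose exponents are all less than $d$. Division of exponents by $d$ with remainder shows that $B$ is a basis of $V$ over $A$.

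\begin{sthm}\label{thm:CM}
Suppose $\max(\mbm)<d$, and let $I$ be the ideal $(x_i^d\mid i\notin E)$ of $A$. Then
\begin{equation}\label{eq:dec}
P=Iw\oplus\bigoplus_{u\in B\setminus\{w\}}Au.
\end{equation}
Consequently, $P$ is Cohen-Macaulay if and only if case (2) or (3) of Theorem~\ref{thmA} holds.
\end{sthm}

\begin{proof}
We have $w\in B$, and Lemma~\ref{lem:exchange} says that the monomials of $V\setminus P$ are those of $Aw\setminus Iw$. This is \eqref{eq:dec}. So $P$ is Cohen-Macaulay if and only if $I$ is a free $A$-module. Since $I$ is generated by $n-|E|$ of the variables of $A$, this happens exactly when $n-|E|\le 1$. Now apply \eqref{eq:E}.
\end{proof}

\begin{srmk}
The Koszul complex resolves $I$, so \eqref{eq:dec} and the Auslander-Buchsbaum formula give $\depth P=\min\{n,|E|+1\}$ whenever $\max(\mbm)<d$. These are the depths found in \cite[Lemma~3.1]{MP}.
\end{srmk}

In the Cohen-Macaulay cases, \eqref{eq:dec} displays a basis of $P$ over $A$, from which the finer properties can be read. We write $x,y,z$ for $x_1,x_2,x_3$.

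\begin{sthm}
The ring $\mcp_{2,d,(d-1,1)}$ is Gorenstein, with $a$-invariant zero if $d\ge3$. The ring $\mcp_{3,2,(1,1,0)}$ is a complete intersection.
\end{sthm}

\begin{proof}
Let $P=\mcp_{2,d,(d-1,1)}$. If $d=2$, then $P=A$ is a polynomial ring. If $d\ge3$, then $I=(y^d)$, and $P$ has the $A$-basis
\[
b_0=1,\qquad b_j=x^{d-j}y^j\quad(2\le j\le d-1),\qquad b_{d+1}=x^{d-1}y^{d+1}.
\]
These monomials form a $k$-basis of $P/(x^d,y^d)P$. The socle of this quotient is $\mbz^2$-graded, so it is spanned by some of them. Since $b_jb_{d+1-j}=b_{d+1}$ for every index $j$, only $b_{d+1}$ lies in the socle. Hence $P$ is Gorenstein. Its Hilbert series $(1+(d-2)s^d+s^{2d})/(1-s^d)^2$ has degree zero.

For $P=\mcp_{3,2,(1,1,0)}$ we have $I=(z^2)$, and the $A$-basis is $1,\ xz,\ yz,\ xyz^2$. The $A$-algebra map
\[
A[X,Y]/(X^2-x^2z^2,\ Y^2-y^2z^2)\longrightarrow P,\qquad X\mapsto xz,\quad Y\mapsto yz,
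\]
takes the basis $1,X,Y,XY$ to this one, so it is an isomorphism. Thus the three-dimensional ring $P$ is defined by two equations in five variables.
\end{proof}

It remains to delete a pure power.

\begin{sthm}\label{thm:vertex}
If $\max(\mbm)=d$, then $P$ is Cohen-Macaulay.
\end{sthm}

\begin{proof}
We may assume $w=x_1^d$. As $\dim P\le n$, it suffices to prove $\depth P\ge n$, which we do by induction on $n$. If $n=2$, the generators of $P$ are $x_2$ times the monomials of degree $d-1$. So $P$ is isomorphic to the $(d-1)$st Veronese subring of $k[x_1,x_2]$, which is free over $k[x_1^{d-1},x_2^{d-1}]$ and has depth two.

Let $n\ge3$ and $f=x_1^{d-1}x_n$. Dividing by $f$ lowers both sides of the inequality in Lemma~\ref{lem:vertex} by one, so $fP=P\cap fS$. Setting $x_n=0$ therefore gives an exact sequence
\[
0\longrightarrow N\longrightarrow P/fP\longrightarrow \mcp_{n-1,d,(d,0,\ldots,0)}\longrightarrow0,
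\]
where $N$ has as a $k$-basis the monomials $x^{\mba}\in P$ with $a_1\le d-2$ and $a_n\ge1$. Every monomial of degree $td$ satisfying these two conditions lies in $P$, because $t\ge 1$ and so $td-a_1\ge t$. Hence $N$ is free over $k[x_2^d,\ldots,x_n^d]$, with basis the monomials of $V$ satisfying
\[
a_1\le d-2,\qquad a_2,\ldots,a_{n-1}\le d-1,\qquad 1\le a_n\le d.
\]
In particular, $\depth N\ge n-1$. The right-hand term has depth at least $n-1$ by induction. So $\depth P/fP\ge n-1$, and $\depth P\ge n$.
\end{proof}

This completes the proof of Theorem~\ref{thmA}.

\section{Singularities in prime characteristic}

In this section $k$ has characteristic $p>0$, and we prove Theorem~\ref{thmB}. Let $R$ be a finitely generated positively graded domain over $k$, of dimension $n$, with homogeneous maximal ideal $\mfm$. The Frobenius map $F$ acts on each $H^j_\mfm(R)$. Let $0^*_R$ be the set of $\xi\in H^n_\mfm(R)$ for which some nonzero $c\in R$ satisfies $cF^e(\xi)=0$ for all $e\gg0$.

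The ring $R$ is \textbf{$F$-injective} if $F$ is injective on every $H^j_\mfm(R)$. It is \textbf{$F$-nilpotent} if a power of $F$ kills $0^*_R$ and every $H^j_\mfm(R)$ with $j<n$. It is \textbf{$F$-pure} if $F:R\to R$ is a pure map. If $F:R\to R$ splits, then $R$ is both $F$-pure and $F$-injective. Finally, $R$ is \textbf{$F$-regular} if every ideal in every localization of $R$ is tightly closed.

We use two standard results. A subring of a polynomial ring that is a direct summand of it, as a module over the subring, is $F$-regular \cite[Section~4]{HH}. If $R$ is Cohen-Macaulay and $F$-regular, then $0^*_R=0$ \cite[Section~2]{Sm}, so $R$ is $F$-nilpotent and $F$-injective. Both results apply to $V$, which is a direct summand of $S$ and is free over $A$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
(1) Assume $w=x_1^d$. Grade the polynomial ring $T=S[Z]$ by giving $x_1$ weight $1$, each other $x_i$ weight $1-d$, and $Z$ weight $d$. A monomial $x^{\mba}Z^c$ has weight zero exactly when $|\mba|=td$ and $c=a_2+\cdots+a_n-t$ for some integer $t$. By Lemma~\ref{lem:vertex}, setting $Z=1$ maps the weight zero subring $T_0$ isomorphically onto $P$. Since $T_0$ is a direct summand of $T$, the ring $P$ is $F$-regular. It is Cohen-Macaulay by Theorem~\ref{thm:vertex}, and the other assertions follow.

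(2) We first check that $w^p\in P$. Otherwise, by Lemma~\ref{lem:exchange}, $w^{p-1}$ is a monomial in the $x_i^d$ with $i\in E$. Since $w$ involves at least two variables, $|E|\ge2$. Then $d=2$ and $p-1$ is even, contrary to the hypothesis.

As $V=P[w]$, the formula $\rho(v)=v^p$ defines a ring map $\rho:V\to P$. The Frobenius map of $P$ is $\rho\circ\iota$, where $\iota:P\to V$ is the inclusion. The elements $x_1^d,\ldots,x_n^d$ are a system of parameters of both rings, so the Frobenius action factors as
\[
H^j_\mfm(P)\xrightarrow{\ \iota_*\ }H^j_\mfm(V)\xrightarrow{\ \rho_*\ }H^j_\mfm(P).
\]
The middle term vanishes for $j<n$. For $j=n$, the map $\iota_*$ is $P$-linear and commutes with $F$, so it sends $0^*_P$ into $0^*_V=0$. Thus $F$ itself kills $0^*_P$ and all the lower local cohomology of $P$.

(3) Assume $w=x_1x_2$. By Lemma~\ref{lem:exchange}, a monomial $x^{\mba}$ of $S$ lies outside $P$ exactly when either $|\mba|$ is odd, or $a_1,a_2$ are odd and all other entries vanish. Since $p$ is odd, $x^{p\mba}\in P$ if and only if $x^{\mba}\in P$.

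Let $\pi:k\to k$ be a $k^p$-linear projection of $k$ onto $k^p$, followed by taking $p$th roots. Define an additive map $\varphi:P\to P$ by $\varphi(cx^{p\mba})=\pi(c)x^{\mba}$ for $c\in k$, and by sending to zero all terms whose exponent vector is not divisible by $p$. Then $\varphi(1)=1$ and $\varphi(g^ph)=g\varphi(h)$ for all $g,h\in P$. So $\varphi$ splits the Frobenius map.
\end{proof}

\end{document}
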